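\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[vmargin=25mm,hmargin=22mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Two-sample thinning via records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Vershynin showed that two independent samples of size $n$ from one distribution on $\R^d$ can be thinned online to discrepancy $O(\log^{2d} n)$ while keeping most of the points. We give a short proof that uses the records of the sample in place of a dyadic grid, and so has no discretization error to control.
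\end{abstract}

\maketitle

To balance two samples on all boxes, one usually fits a grid to the distribution, balances the dyadic boxes of the grid, and then accounts for the points between the grid lines. In this note we do without the grid. The order in which the points arrive already decomposes every box exactly, for a simple reason: an interval that is visited by a sequence has exactly one first visitor.

\section{Main results}\label{intro}

Consider $2n$ independent random points $X_1,\dots,X_n,Y_1,\dots,Y_n$ with a common Borel distribution on $\R^d$. By a \emph{box} we mean a set $B=(-\infty,b_1]\times\cdots\times(-\infty,b_d]$. After some of the points have been discarded, the two-sample discrepancy is
\[
D_{n,n}\coloneqq\sup_B\,\abs[\big]{\#\{i:\ X_i\in B \text{ is kept}\}-\#\{i:\ Y_i\in B\text{ is kept}\}}.
\]
An \emph{online} algorithm reads the points one at a time, choosing which sample to read next. It must keep or discard each point, irrevocably, before it sees another. Our aim is a simple proof of the main theorem of \cite{SV1}.

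\begin{theorem}[Two-sample discrepancy; Smirnov and Vershynin]\label{main}
For every $1\le T\le\sqrt n$, there is a randomized online algorithm, the same for all distributions, such that
\[
\E\#\{\text{\normalfont discarded points}\}\le \frac{64\,n}{T}
\qquad\text{and}\qquad
\E D_{n,n}\le T\log_2^{2d}n .
\]
The expectations include the randomness of the points and of the algorithm.
\end{theorem}

As in \cite{SV1}, a fair coin selects the sample to be read. This merges the samples into one stream $x_1,x_2,\dots$, with signs $\e_i=\pm1$ that tell where each point came from. The \emph{sign discrepancy} of the thinned stream at time $k$ is
\[
\disc_k(B)\coloneqq\abs[\Big]{\sum_{i\le k,\ x_i\text{ kept}}\e_i\one_{\{x_i\in B\}}}.
\]
In \S\,\ref{deduction} we deduce Theorem~\ref{main} from the following bound.

\begin{proposition}[Sign discrepancy]\label{stream}
Let $x_1,\dots,x_m$ be i.i.d.\ points in $\R^d$, and let $\e_1,\dots,\e_m$ be fair signs, independent of each other and of the points. Put $h\coloneqq\log_2(4dm^3)$. For every $T>0$, there is a randomized online algorithm, the same for all distributions, such that
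\[
\E\#\{\text{\normalfont discarded points}\}\le\frac{m}{2T}+1
\qquad\text{and}\qquad
\E\sup_{B,\ k\le m}\disc_k(B)\le 3\sqrt d\,T h^{d+1/2}+1 .
\]
\end{proposition}

The proof has two ingredients. Records express $\one_{\{x_i\in B\}}$ as an inner product of two sparse vectors (\S\,\ref{reduction}). A Metropolis walk then makes the thinned signed sum of the first vectors a difference of two Gaussian vectors (\S\,\ref{proof}). Both ingredients are proved in full.

\smallskip

Let us compare this with earlier work. Online thinning of one uniform sample on the cube was studied by Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR}. The original proof of Theorem~\ref{main} runs a stationary walk in a cube whose coordinates are indexed by dyadic boxes. Most of that proof is spent on getting to dyadic boxes and back. The distribution is perturbed, and its marginals are made uniform by a randomized transform that uses their distribution functions. Boxes are then rounded to a lattice and cut into dyadic pieces, and the rounding error is bounded by counting points in thin slices.

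In \cite{SV2}, Smirnov and Vershynin replaced the walk by a Metropolis walk with a compactly supported density, which lowers the exponent from $2d$ to $3d/2$. Closest to Proposition~\ref{stream} is the work of Lei \cite{Lei}, who reached the exponent $d+1/2$ for unknown distributions. There, a pilot sample determines the dyadic intervals, and sums of coordinates of the Metropolis walk are bounded by concentration. A similar saving appears in online coloring \cite{ALS,BJMSS}. We take the Metropolis rule and its analysis from \cite{SV2}, specialized to the Gaussian density, and we claim no new exponent. A Gaussian stationary walk was used for discrepancy earlier, in \cite{LSS}.

Our contribution is to replace the whole discretization by the identity in Lemma~\ref{first}. It needs no transform, pilot sample, rounding or slices, and atoms are not a special case. The ideas behind it are classical in other settings. Records describe the search paths of a random binary search tree \cite{Dev,SA}, their number is governed by R\'enyi's theorem \cite{Renyi}, and the identity is a $2$-hop labeling of a linear order in the sense of \cite{CHKZ}. Tensor products of factorizations were applied to boxes in \cite{MNT}, and general online factorizations are studied in \cite{NTU}. We have not seen records used for thinning before.

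\begin{remark}[Optimality]
For fixed $d$ and a fixed fraction of discards, Lei \cite{Lei} shows that the order $\log^{d+1/2}n$ is optimal if the discrepancy is measured at all times, as it is in Proposition~\ref{stream}. Thus the shorter argument loses nothing in the exponent. The optimal order at the final time alone is left open in \cite{Lei} for $d\ge2$.
\end{remark}

\section{Reduction to sparse vectors}\label{reduction}

We start on the line. Let $t_1,\dots,t_m$ be real numbers, not necessarily distinct. For $s\in\R$, define $u(s),v(s)\in\{0,1\}^m$ by
\begin{align*}
u_j(s)=1&\iff t_j\ge s\ \text{ and none of } t_1,\dots,t_{j-1}\text{ lies in }[s,t_j],\\
v_j(s)=1&\iff t_j\le s\ \text{ and none of } t_1,\dots,t_{j-1}\text{ lies in }[t_j,s].
\end{align*}
Thus $u(s)$ marks the \emph{records} for the closest approach to $s$ from the right, and $v(s)$ marks those from the left. Both $u_j(t_i)$ and $v_j(t_i)$ vanish for $j>i$. In particular, $u(t_i)$ is known as soon as $t_1,\dots,t_i$ have been read.

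\begin{lemma}[First visitor]\label{first}
For every $i$ and every $b\in\R$, we have $\ip{u(t_i)}{v(b)}=\one_{\{t_i\le b\}}$.
\end{lemma}

\begin{proof}
The product $u_j(t_i)v_j(b)$ equals $1$ exactly when $j$ is the first index with $t_i\le t_j\le b$. If $t_i\le b$, there is one such first index, since $j=i$ satisfies these inequalities. Otherwise there is none.
\end{proof}

The squared norms of these vectors count records, and a random sequence has few of them.

\begin{lemma}[Few records]\label{few}
If $t_1,\dots,t_m$ are i.i.d., then $\E 2^{\norm{u(t_i)}_2^2}\le 2i$ and $\E 2^{\norm{v(t_i)}_2^2}\le 2i$.
\end{lemma}

\begin{proof}
Condition on $t_i$. For $j<i$, put $\delta_j=t_j-t_i$ if $t_j\ge t_i$, and $\delta_j=\infty$ otherwise. The $\delta_j$ are i.i.d., so their order, with ties broken at random, is a uniform permutation. Let $\rho_j$ be the rank of $\delta_j$ among $\delta_1,\dots,\delta_j$ in this order. Permutations correspond bijectively to sequences of such ranks, so the $\rho_j$ are independent and $\rho_j$ is uniform on $\{1,\dots,j\}$. If $u_j(t_i)=1$, then $\delta_j$ is strictly smaller than its predecessors, so $\rho_j=1$. Allowing a factor $2$ for the index $j=i$, we get
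\[
\E 2^{\norm{u(t_i)}_2^2}\le 2\prod_{j<i}\Big(1+\frac1j\Big)=2i .
\]
Reflecting the line exchanges $u$ and $v$.
\end{proof}

Now let $x_1,\dots,x_m\in\R^d$. Write $u^r,v^r$ for the maps built from the $r$th coordinates $x_1(r),\dots,x_m(r)$. To a point $x_i$ and to a box $B$ with corner $(b_1,\dots,b_d)$, assign the vectors
\[
U_i\coloneqq u^1(x_i(1))\otimes\cdots\otimes u^d(x_i(d)),
\qquad
V_B\coloneqq v^1(b_1)\otimes\cdots\otimes v^d(b_d)
\]
in $\R^{m^d}$. The vector $U_i$ depends only on $x_1,\dots,x_i$. Inner products multiply under tensor products, so Lemma~\ref{first} gives
\begin{equation}\label{factor}
\ip{U_i}{V_B}=\one_{\{x_i\in B\}}\qquad\text{for every $i$ and every box $B$.}
\end{equation}

\section{Proof of Proposition \ref{stream}}\label{proof}

Let $\varphi$ be the standard Gaussian density on $\R^N$. Given vectors $a_1,\dots,a_m\in\R^N$ and independent fair signs $\e_1,\dots,\e_m$, the Metropolis walk runs as follows.
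\begin{itemize}
\item Draw $w_0$ from $\varphi$, independently of the signs.
\item At time $k$, keep the step $\e_ka_k$ with probability $\min\{1,\ \varphi(w_{k-1}+\e_ka_k)/\varphi(w_{k-1})\}$.
\item Put $w_k=w_{k-1}+\e_ka_k$ if the step is kept, and $w_k=w_{k-1}$ if it is discarded.
\end{itemize}

\begin{lemma}[Gaussian walk]\label{walk}
For fixed $a_1,\dots,a_m$, every $w_k$ is a standard Gaussian vector, and step $k$ is discarded with probability at most $\norm{a_k}_2/2$.
\end{lemma}

\begin{proof}
Suppose that $w_{k-1}$ has density $\varphi$, and put $f_\pm(w)=\min\{\varphi(w),\varphi(w\pm a_k)\}$. Restricted to the event that step $k$ is kept, $w_{k-1}$ has density $\frac12(f_++f_-)$, and $w_k$ has density
\[
\tfrac12\big(f_+(w-a_k)+f_-(w+a_k)\big)=\tfrac12\big(f_-(w)+f_+(w)\big),
\]
which is the same. Off this event, $w_k=w_{k-1}$. Hence $w_k$ has density $\varphi$ too.

Cutting $\R^N$ along the hyperplane where $\varphi(w)=\varphi(w\pm a_k)$, we find $\int f_\pm=2\,\PP\{g>\norm{a_k}_2/2\}$, where $g\sim N(0,1)$. So the step is discarded with probability $\PP\{\abs g\le\norm{a_k}_2/2\}\le\norm{a_k}_2/\sqrt{2\pi}$.
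\end{proof}

We also recall that centered Gaussian variables $g_1,\dots,g_K$ with variances at most $\sigma^2$, independent or not, satisfy
\begin{equation}\label{max}
\E\max_j\abs{g_j}\le\sigma\sqrt{2\ln(2K)}.
\end{equation}
(Optimize over $\lambda>0$ in the bound $\exp(\lambda\E\max_j\abs{g_j})\le 2Ke^{\lambda^2\sigma^2/2}$ given by Jensen's inequality.)

\begin{proof}[Proof of Proposition \ref{stream}]
Run the walk with $a_i=U_i/(Th^{d/2})$, and keep $x_i$ if and only if step $i$ is kept. This algorithm is online and makes no use of the distribution.

\medskip

{\em Step 1. Records.}
By Lemma~\ref{few} and Markov's inequality, the probability that one of the $2dm$ vectors $u^r(x_i(r))$, $v^r(x_i(r))$ has squared norm greater than $h$ is at most
\[
2dm\cdot 2m\cdot2^{-h}=1/m .
\]
Neither the number of discards nor the discrepancy can exceed $m$, so this event adds at most $1$ to each expectation. From now on, condition on points $x_1,\dots,x_m$ for which it does not occur. All $U_i$ and $V_B$ are then fixed, the signs are still independent and fair, and Lemma~\ref{walk} applies.

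\medskip

{\em Step 2. Discards.}
We have $\norm{U_i}_2\le h^{d/2}$, so each point is discarded with probability at most $1/(2T)$.

\medskip

{\em Step 3. Discrepancy.}
Summing \eqref{factor} with signs over the points kept by time $k$ gives
\[
\disc_k(B)=Th^{d/2}\,\abs[\big]{\ip{w_k}{V_B}-\ip{w_0}{V_B}}.
\]
A box containing at least one $x_i$ can be shrunk, without losing any of the points, until each $b_r$ is among $x_1(r),\dots,x_m(r)$. There are at most $m^d$ boxes of this kind, and they satisfy $\norm{V_B}_2\le h^{d/2}$. For these boxes and $0\le k\le m$, the variables $\ip{w_k}{V_B}$ are centered Gaussians with variances at most $h^d$. Their number $K$ satisfies $2K\le2(m+1)m^d\le2^{dh}$. By \eqref{max},
\[
\E\sup_{B,\ k\le m}\disc_k(B)\le 2Th^{d}\sqrt{2dh\ln2}\le3\sqrt d\,Th^{d+1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{deduction}

If $n\le2^{10}$, discard all the points; this is allowed since $T\le32$. If $n>2^{10}$ and $d>n$, keep them all; then $D_{n,n}\le n\le\log_2^{2d}n$. So assume that $L\coloneqq\log_2n\ge10$ and $d\le n$.

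Toss fair coins $\e_1,\dots,\e_{2n}$. Let $x_i$ be the next unread $X$-point if $\e_i=1$, and the next unread $Y$-point otherwise, up to the time $\tau$ when one sample runs out. List the unread points, in their original order, as $x_{\tau+1},\dots,x_{2n}$. Given the coins, this is a fixed rearrangement of $2n$ i.i.d.\ points. Hence the $x_i$ are i.i.d.\ and independent of the coins.

Run the algorithm of Proposition~\ref{stream}, with $m=2n$ and with $T/12$ in place of $T$, up to time $\tau$. Then discard the unread points. Their number is $2n-\tau=\abs{\e_1+\dots+\e_\tau}$, which has second moment $\E\tau\le2n$ by Wald's identity. Since $T\le\sqrt n$, the expected number of discards is at most
\[
12n/T+1+\sqrt{2n}\le15n/T .
\]
Finally, $D_{n,n}=\sup_B\disc_\tau(B)$. From $h\le4L+5\le5L$ and $L\ge10$ we get $h\le L^2/2$ and $3h^{3/2}\le11L^2$. As $\sqrt d\le2^{d-1}$, it follows that
\[
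\E D_{n,n}\le\frac T{12}\cdot3h^{3/2}\cdot\sqrt d\,h^{d-1}+1\le\frac{11}{12}\,TL^{2d}+1\le TL^{2d}.
\]
Theorem~\ref{main} is proved. \qed

\medskip

The remarks below are not needed for the theorem. They concern further features of the algorithm in \cite{SV1}.

\begin{remark}[Finite boxes]
On a finite set of points, the indicator of a product of $d$ bounded intervals is a signed sum of $2^d$ indicators of half-infinite boxes. The last computation absorbs this factor if we assume $L\ge20$, so that $2h\le L^2/2$, and use $T/24$ in place of $T/12$. Thus Theorem~\ref{main} holds for finite boxes with $2^{11}$ in place of $64$.
\end{remark}

\begin{remark}[Time and memory cost]
The supports of $u(t_i)$ and $v(t_i)$ together form the search path of $t_i$ in the binary search tree built from $t_1,\dots,t_i$. Step $i$ of the walk involves only the coordinates in the support of $U_i$, and each coordinate of $w_0$ can be drawn when first needed. So, outside the exceptional event of Step~1, each point costs $O_d(\log^dn)$ arithmetic and dictionary operations, and as many memory cells.
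\end{remark}

\begin{remark}[Forgetting the discarded points]
Our algorithm remembers where the discarded points were. The one in \cite{SV1} does not, but it uses the marginal distributions. Given the marginals, we can forget these points too. In each coordinate, build $u$ and $v$ from an auxiliary sample $z_1,\dots,z_M$ of that marginal, drawn in advance, with $M=dm^3$. The proof of Lemma~\ref{first} gives $\ip{u(s)}{v(z_j)}=\one_{\{s\le z_j\}}$ for all $s$. If $t_1,\dots,t_m$ are the data in this coordinate, then by symmetry each of the $m^2$ intervals $[t_i,t_l)$, $l\ne i$, and $[t_i,\infty)$ has probability at most $1/M$ of being nonempty and missing all the $z_j$. So, with probability at least $1-1/m$, it suffices to consider corners made of auxiliary values. Steps 1--3 then apply with $\log_2(4dM^3)\le4h$ in place of $h$, which changes only the absolute constant in Theorem~\ref{main}.
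\end{remark}

\end{document}
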